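# A finite nonlocal completion of second-order theories of gravity and matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a weakly nonlocal completion of any local theory of gravity, gauge fields, scalars and spin-1/2 fermions that has second-order bosonic and first-order fermionic field equations and a flat vacuum with standard kinetic terms. The completion preserves the classical solutions, their perturbations and the tree-level amplitudes. In every dimension $D\geq3$, its off-shell one-particle irreducible functions are free of logarithmic divergences at all loop orders. The class includes nonminimal couplings to curvature, for which earlier constructions were found to be nonrenormalizable. It also includes sigma models, Horndeski and Lovelock theories, and the Standard Model with a Higgs–curvature coupling. In even dimensions one killer operator, given by an explicit formula, is sufficient. The proof controls the nonlocal vertices and all subdivergences.

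## 1 Introduction

Weakly nonlocal quantum gravity modifies Einstein's action by entire functions of differential operators. The functions are chosen so that the propagator gains no pole and decreases as a high power of the momentum [1–4]. Power counting then leaves only one-loop divergences, which can be cancelled by additional operators called killers [5]. Gauge and matter fields have been included by giving each sector its own form factor [6]. For pure gravity, form factors whose one-loop logarithms cancel up to topological and surface terms were recently found in [7], where the question of divergent subgraphs was left open.

A more constrained coupling to matter was proposed in [8]. One adds to a local action a term $E\,\mathcal F E$, where $E=0$ are the local field equations and $\mathcal F$ is a function of the local Hessian. Classical solutions and tree amplitudes are then inherited from the local theory [8, 9]. Calcagni, Giacchini, Modesto, de Paula Netto and Rachwał [10] showed that this theory is power-counting super-renormalizable and finite in odd dimensions. In even dimensions they obtained finiteness by placing "mimetic" killers inside the form factor.

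Their result has three restrictions.

1. The detailed analysis concerns one minimally coupled scalar. Other matter is covered by general criteria, which require a derivative on every matter field in the leading vertices. A coupling $\xi\varphi^2R$ violates this condition and produces infinitely many counterterms [10, appendix B]. The recent application to inflation [11] is accordingly formulated in the Einstein frame.
2. The killers are constructed from a finite list of counterterms, by solving a system of equations for their coefficients.
3. The counting concerns superficial degrees of divergence in the polynomial limit of the form factor.

In this paper we remove all three restrictions, keeping the structure $E\,\mathcal FE$ but changing $\mathcal F$. First, we replace the Hessian by an elliptic operator, so that the nonlocal vertices can be bounded at all momenta. Second, we treat the entire one-loop divergence as one scalar function $\rho$ of the fields, however many monomials it contains. We then construct a killer that depends on an arbitrary scalar $\mathcal O$ and shifts $\rho$ by exactly a known nonzero multiple of $\mathcal O$.

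The function $\mathrm H$ used below is that of [2, 3], and nonlocal vertices were first estimated in [3]. Our killer develops the mimetic killers of [10]. We also use standard gauge-independence arguments [12, 13], the noncommutative residue [14, 15] and Weinberg's theorem [16].

Section 2 defines the theory, and section 3 bounds its vertices. Section 4 derives the one-loop divergence. Section 5 cancels it and proves the main result, Statement 5. Conclusions are in section 6, and a cutoff integral is evaluated in the appendix.

## 2 Overview of the theory

### 2.1 The local theory

We work in Euclidean signature with $D\geq3$. The nonlocality scale is set to one and all fields are made dimensionless.

The fields are $\Phi=(B,\psi)$, with bosons $B=(g_{\mu\nu},A_\mu,\varphi)$. A compact gauge group $G$ acts linearly on the $n_s$ real scalars and on the fermions. The multiplet $\psi$ contains all spinor components, conjugates included. Spinors are referred to the symmetric vielbein, and covariant metric variations are taken without rotating the frame.

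Let $S_{\rm loc}$ be a smooth local action, invariant under diffeomorphisms and gauge transformations, with covariant extremals $E_B$ and $E_F$. We make two assumptions.

**(H1)** $E_B$ contains at most second derivatives of $B$ and first derivatives of $\psi$. $E_F$ contains at most first derivatives of the fields.

**(H2)** Flat space with $A=\psi=0$ and constant $\varphi=\varphi_0$ is a solution, called the vacuum. The bosonic quadratic action about it is real, and its two-derivative part is degenerate only along gauge directions. The fermionic kinetic term there is that of free Dirac or Weyl fields.

An example is
$$
\mathcal L_{\rm loc}=-\Omega(\varphi)R+\tfrac12\mathscr G_{IJ}(\varphi)D_\mu\varphi^ID^\mu\varphi^J+V(\varphi)+\tfrac14Z_{ab}(\varphi)F^a_{\mu\nu}F^{b\mu\nu}+\mathcal L_{\rm Dirac}+\mathcal L_{\rm Yukawa},\tag{2.1}
$$
with $\Omega,\mathscr G,Z$ positive and $V=V'=0$ at $\varphi_0$. Horndeski and Lovelock theories [18, 19] satisfy (H1) by definition, and are covered whenever they have a vacuum as in (H2).

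### 2.2 The nonlocal action

On bosonic fluctuations we use the positive inner product
$$
(\delta B,\delta B)=\int d^Dx\sqrt g\,\big(\delta g_{\mu\nu}\delta g^{\mu\nu}+\delta A_\mu\!\cdot\delta A^\mu+\delta\varphi\cdot\delta\varphi\big),
$$
where indices are raised with $g$. Let $\Delta$ and $\Delta_F$ be the bosonic and fermionic Hessians of $S_{\rm loc}$ at $\psi=0$. They are symmetric and antisymmetric, respectively. The gauge generator on the bosons is
$$
\mathsf R(\xi,\epsilon)=\big(2\nabla_{(\mu}\xi_{\nu)},\;D_\mu\epsilon+\xi^\nu F_{\nu\mu},\;\xi^\mu D_\mu\varphi-\epsilon\varphi\big).
$$
We define
$$
\mathcal D=\Delta+\mathsf R\mathsf R^T,\qquad \mathcal D_F=\Delta_F^\dagger\Delta_F,\qquad \Box=-\nabla^2 .\tag{2.2}
$$
These are covariant second-order operators whose coefficients contain at most second derivatives of $B$. A subscript $0$ denotes vacuum values. By (H2), the vacuum value of each operator in (2.2) is a Hermitian matrix in momentum space, with invertible leading part. The term $\mathsf R\mathsf R^T$ is needed because $\Delta_0$ has zero modes at arbitrarily large momentum.

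Fix the integers
$$
m\geq2D+8\ \text{ even},\qquad N=2m+1,\qquad Q=D+4,\tag{2.3}
$$
and the entire functions
$$
\mathrm H(z)=\int_0^{z^{2m}}\!dw\,\frac{1-e^{-w}}w,\qquad h=e^{\mathrm H/2},\qquad f=\frac{h^2-1}z,\qquad q=\frac{1-e^{-z^2}}z .
$$
The region $\Sigma=\{|\mathrm{Im}\,z|\leq1+|\mathrm{Re}\,z|/8m\}$ contains the whole real axis. In it, $\mathrm H=\gamma_{\rm E}+\ln z^{2m}$ up to exponentially small terms at large $|z|$. With $\alpha=e^{\gamma_{\rm E}}$, this gives
$$
h=\alpha^{1/2}z^m+\tilde h,\qquad f=\alpha z^{2m-1}+\tilde f,\qquad \tilde h,\ \tilde f,\ q=O\big((1+|z|)^{-1}\big)\ \text{ in }\Sigma .\tag{2.4}
$$

The action is
$$
S=S_{\rm loc}+\tfrac12\big(E_B,\mathcal FE_B\big)-\tfrac12\big(E_F,f(\mathcal D_F)\Delta_F^\dagger E_F\big),\tag{2.5}
$$
where
$$
\mathcal F=f(\mathcal D)+h(\mathcal D)\,W\,h(\mathcal D),\qquad W=\sum_{j\geq0}\frac{(\Xi\Delta)^j\,\Xi}{(j+1)!},\tag{2.6}
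$$
$$
\Xi=\tfrac12\big[q(\mathcal D)\,q(\Box)^{D/2}\,\mathcal O+\mathcal O\,q(\Box)^{D/2}\,q(\mathcal D)\big].\tag{2.7}
$$
The term containing $W$ is the killer. Here $\mathcal O$ is a gauge-invariant local scalar that depends on derivatives of the fields up to order $D+2$. It will be fixed in section 5. For odd $D$ we set $\mathcal O=\Xi=0$.

### 2.3 Classical solutions and spectrum

**Statement 1.** *For any $\mathcal O$, every solution of the local theory solves the nonlocal theory. About a bosonic solution, the two theories have the same perturbative solutions at every order. Their Hessians differ by the factors*
$$
\mathsf U_B=h(\mathcal D)\,e^{\Delta\Xi}\,h(\mathcal D),\qquad \mathsf U_F=h(\Delta_F\Delta_F^\dagger)^2 .
$$

These factors are products of exponentials. They are therefore invertible as series in the inverse nonlocality scale and, in the vacuum, at every complex momentum.

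*Proof.* The first claim holds because $S-S_{\rm loc}$ is quadratic in the extremals.

On a bosonic solution $\Delta\mathsf R=0$. Hence $\mathcal D$ commutes with $\Delta$ and preserves transverse vectors, those with $\mathsf R^Tv=0$, on which it equals $\Delta$. Since $\Delta W=e^{\Delta\Xi}-1$, a transverse $v$ obeys
$$
(1+\Delta\mathcal F)v=h^2v+h(e^{\Delta\Xi}-1)hv=\mathsf U_Bv .
$$
The range of $\Delta$ is transverse, so the bosonic Hessian of $S$ is $(1+\Delta\mathcal F)\Delta=\mathsf U_B\Delta$. Similarly, $1+\Delta_Ff(\mathcal D_F)\Delta_F^\dagger=\mathsf U_F$.

Suppose that a perturbation makes the extremals vanish below order $j$. The Noether identity then makes $E_B^{(j)}$ transverse. At order $j$, the equations of $S$ read $\mathsf U_BE_B^{(j)}=0$ and $\mathsf U_FE_F^{(j)}=0$, so $E^{(j)}=0$. Induction completes the proof. ∎

Tree amplitudes are generated by these perturbative solutions, on which $S=S_{\rm loc}$. They therefore agree with those of the local theory, as in [9].

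### 2.4 Feynman rules

We expand about the vacuum and add, with flat inner products,
$$
\tfrac12(\chi\,\delta B,C\chi\,\delta B)+(\bar c,C\chi\mathsf Rc),\qquad \chi=\mathsf R_0^T,\qquad C=h(\mathsf R_0^T\mathsf R_0)^2 .\tag{2.8}
$$
The bosonic kinetic operator is $h(\mathcal D_0)(e^{\Delta_0\Xi_0}\Delta_0+\mathsf R_0\mathsf R_0^T)h(\mathcal D_0)$, with leading term $\alpha\mathcal D_0^N$. Boson and ghost propagators thus decrease as $|k|^{-2N}$, and fermion propagators as $|k|^{1-2N}$.

Our concern is the ultraviolet, so we keep a fixed smooth infrared cutoff that removes the singularities of the propagators at finite $k$. As ultraviolet regulator we multiply each propagator by $u(k/\Lambda)$, where $u$ is smooth, compactly supported and equal to one near the origin. Graphs without external legs are omitted. Dimensional regularization is discussed in section 5.4.

## 3 Structure of nonlocal vertices

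Write $\langle k\rangle=(1+k^2)^{1/2}$. The symbol $\lesssim$ hides a constant that may depend on the vertex or graph, but not on the momenta or on $\Lambda$.

### 3.1 Functions of an elliptic operator

Expand a field-dependent operator $X$ about the vacuum. Its term of order $j$ has a kernel $X(k;p_1,\dots,p_j)$, where $k$ is the momentum on which it acts and the $p_a$ are those of the fields. We write $X\in[r,s]$ if all its kernels obey
$$
|X(k;p)|\lesssim\langle k\rangle^r\prod_a\langle p_a\rangle^s .
$$
The operators (2.2) and $\Delta$ belong to $[2,2]$, and $\mathcal O\in[0,D+2]$.

The inequality $\langle k+p\rangle^r\lesssim\langle k\rangle^r\langle p\rangle^{|r|}$ gives
$$
[r,s]\cdot[r',s']\subset[\,r+r',\ \max(s,s'+|r|)\,].\tag{3.1}
$$
The class $[0,s]$ is also closed under entire functions. Indeed, the kernel of order $j$ of $X^n$ is bounded by $n^jc^n\prod\langle p_a\rangle^s$, with $c$ independent of $n$.

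Let $X$ be one of the operators (2.2), and let $w$ be one of $\tilde h,\tilde f,q$. By Cauchy's formula, each kernel of $w(X)$ is a finite sum of terms
$$
\int_{\partial\Sigma}\frac{dz}{2\pi i}\,w(z)\,T(k_l)X_lT(k_{l-1})\cdots X_1T(k_0),\qquad T(k)=\big(z-X_0(k)\big)^{-1}.\tag{3.2}
$$
Here $X_1,\dots,X_l$ are field-dependent kernels of $X$, and the $k_i$ are the intermediate momenta.

Hermiticity and ellipticity imply $|T(k)|\lesssim(|z|+\langle k\rangle^2)^{-1}$ on $\partial\Sigma$. Each product $X_iT(k_{i-1})$ is therefore bounded by $\prod\langle p_a\rangle^2$, taken over the legs of $X_i$. The remaining integral of $|w(z)T(k_l)|$ is $\lesssim\langle k_l\rangle^{-1}$. Hence
$$
w(X)\in[0,2]\cap[-1,3].\tag{3.3}
$$

If all the $k_i$ are large and comparable to $|k|$, the contour can be moved to $|z|\geq c\,k^2$ for some $c>0$. In that case $q(X)$ equals $X^{-1}$, expanded about $X_0^{-1}$, up to rapidly decreasing terms.

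In (2.7), use the class $[-1,3]$ for two factors $q$ and $[0,2]$ for the others. Then (3.1) gives $\Xi\in[-2,Q]$ and $\Xi\Delta\in[0,Q]$, so that
$$
W\in[-2,Q].\tag{3.4}
$$

### 3.2 A bound on all vertices

**Statement 2.** *Order the legs of a vertex $\mathcal V$ so that $\langle p_1\rangle\geq\langle p_2\rangle\geq\cdots$. Let $\delta$ be half the number of physical fermions among the first two. Then*
$$
|\mathcal V|\lesssim\langle p_1\rangle^{2N-\delta}\prod_{a\geq3}\langle p_a\rangle^{3Q}.\tag{3.5}
$$

*Proof.* Momentum conservation gives $\langle p_1\rangle\lesssim\langle p_2\rangle$. There are four types of vertex.

(a) The polynomial part of the action is the gauge-invariant functional
$$
S_{\rm pol}=\tfrac\alpha2\big(E_B,\mathcal D^{2m-1}E_B\big)-\tfrac\alpha2\big(E_F,\mathcal D_F^{2m-1}\Delta_F^\dagger E_F\big).
$$
By (H1), a monomial from the first term has at most two derivatives on each boson and one on each fermion, together with $4m-2$ freely distributed derivatives. A monomial from the second has at most one derivative on each leg, together with $4m-1$ further ones. Both satisfy (3.5).

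(b) The vertices from $S_{\rm loc}$ and from $\tilde f$ are $\lesssim\prod_a\langle p_a\rangle^2$, by (H1) and (3.3).

(c) Ghost vertices are $\lesssim\langle p_{\bar c}\rangle^{4m+1}\langle p_1\rangle$.

(d) The killer consists of $W$ between two outer factors $h(\mathcal D)E_B$. An outer factor whose largest momentum is $p$ is $\lesssim\langle p\rangle^{2m}\prod\langle p_a\rangle^2$, where the exponent $2$ can be replaced by $1$ for fermions.

Suppose first that legs 1 and 2 lie in different outer factors. The momentum $k$ entering $W$ then satisfies $\langle k\rangle^{-2}\lesssim\langle p_1\rangle^{-2}\prod\langle p_a\rangle^2$, the product running over the other legs of the right factor. With (3.4),
$$
|\mathcal V|\lesssim\langle p_1\rangle^{4m+2-2\delta}\prod_{a\geq3}\langle p_a\rangle^Q .
$$
Otherwise, one outer factor contains neither leg, and
$$
|\mathcal V|\lesssim\langle p_1\rangle^{2m+2Q}\langle p_3\rangle^{2m}\prod_{a\geq3}\langle p_a\rangle^Q
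\leq\langle p_1\rangle^{4m}\Big(\frac{\langle p_3\rangle}{\langle p_1\rangle}\Big)^{2m-2Q}\prod_{a\geq3}\langle p_a\rangle^{3Q}.\tag{3.6}
$$
Since $m\geq Q$, both cases obey (3.5). ∎

### 3.3 One-loop integrals

Let $\gamma$ be a one-loop graph with external momenta $p_a$. Put $\lambda=\lambda_0+\sum|p_a|$, where the constant $\lambda_0\geq1$ is large and exceeds the infrared cutoff. We call $\gamma$ *dominant* when all its lines carry momenta of size at least $4\lambda$. Let $\theta_\gamma$ be the characteristic function of this region, and let $k$ be the loop momentum.

In this region, compare each vertex with $|k|^{2N-\delta}$ and each propagator with its leading power. These reference powers cancel around the loop. We call a term *negligible* if, relative to its reference power, it is $\lesssim(\lambda/|k|)^{D+1/2}\prod\langle p_a\rangle^{3Q}$, with the product taken over its own external legs.

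- Vertices of type (a) are polynomials. Their terms of relative order $i$ are $\lesssim(\lambda/|k|)^i\prod\langle p_a\rangle^2$.
- Vertices of type (b) are negligible.
- Ghost vertices with an internal antighost are polynomial up to negligible terms. Those with an external antighost are negligible. Every graph with external ghosts has a vertex of the latter kind.
- Killer vertices whose loop legs are not in different outer factors are negligible, by (3.6) and $2m-2Q>D$.

In the remaining killer vertices, the loop momentum passes through all of $W$, so that $q(X)$ may be replaced by $X^{-1}$. Let $\sigma$ denote the principal symbol, and put $|k|_g^2=g^{\mu\nu}k_\mu k_\nu$. The leading term of $W$ is then $\mathcal O\,|k|_g^{-D}\sigma(\mathcal D)^{-1}$. Up to negligible terms, the killer contributes only for two bosonic loop legs, where it adds to the Hessian the symbol
$$
\alpha\,\mathcal O\,|k|_g^{-D}\,\sigma(E')^T\sigma(\mathcal D)^{2m-1}\sigma(E'),\qquad E'=\frac{\delta E_B}{\delta B}.\tag{3.7}
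$$

The propagators have corresponding expansions in homogeneous rational functions. The integrand of a dominant graph therefore has the form
$$
\sum_{i=0}^Dt_i(k;p)+t_{\rm rem},\qquad |t_i|\lesssim\Big(\frac\lambda{|k|}\Big)^{i}\Pi,\qquad|t_{\rm rem}|\lesssim\Big(\frac\lambda{|k|}\Big)^{D+1/2}\Pi,\tag{3.8}
$$
where $\Pi=\prod\langle p_a\rangle^{3Q}$. Each $t_i$ is homogeneous of degree $-i$ in $k$ and polynomial in $p$. Integrating (3.8), as done in appendix A, gives the following.

**Statement 3.** *The regularized integral of $\gamma$ over its dominant region is*
$$
J_\gamma=\sum_{i=1}^D\Lambda^ia_{\gamma,i}(p)+b_\gamma(p)\ln\Lambda+J^{\rm fin}_\gamma,\qquad b_\gamma=\int_{|k|=1}\frac{d\Omega}{(2\pi)^D}\,t_D .\tag{3.9}
$$
*The coefficients $a_{\gamma,i}$ and $b_\gamma$ are polynomials, and they vanish for graphs with external ghosts. The function $J_\gamma^{\rm fin}$ has a limit as $\Lambda\to\infty$, and $|J^{\rm fin}_\gamma|\lesssim\lambda^{D+1}\Pi$ uniformly in $\Lambda\geq1$.*

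## 4 One-loop divergences

The coefficients $b_\gamma$ are the vertices of a local functional $\Gamma_{\log}$. To use it in the killer, we must write it as the integral of a covariant scalar of bounded derivative order. In this section $\mathcal O=0$, and field-independent constants are dropped.

### 4.1 Gauge independence

For an operator whose symbol has an expansion in homogeneous terms, define
$$
\operatorname{Res}X=\int d^Dx\int_{|k|=1}\frac{d\Omega}{(2\pi)^D}\operatorname{str}X_{-D}(x,k),
$$
where $X_{-D}$ is the term of degree $-D$. This is the noncommutative residue [14]. It is cyclic and invariant under transposition. It vanishes on differential operators and on operators of order below $-D$.

We define $\operatorname{Res}\ln X$ by expanding $\ln(X_0^{-1}X)$ in the fields. Cyclicity gives
$$
\delta\operatorname{Res}\ln X=\operatorname{Res}(X^{-1}\delta X),\qquad \operatorname{Res}\ln XY=\operatorname{Res}\ln X+\operatorname{Res}\ln Y,
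$$
as for the residue determinant of [15].

Let $K$ be the Hessian of $S_{\rm pol}$. By section 3.3,
$$
\Gamma_{\log}=\tfrac12\operatorname{Res}\ln\mathbb H-\operatorname{Res}\ln M-\tfrac12\operatorname{Res}\ln C,\qquad \mathbb H=K+\chi^TC\chi,\qquad M=\chi\mathsf R,\tag{4.1}
$$
with $\chi=\mathsf R_0^T$ and $C=\alpha(\mathsf R_0^T\mathsf R_0)^{2m}$. The last term in (4.1) vanishes for this field-independent $C$.

Now allow $\chi$ and $C$ to depend on the fields, keeping their orders and vacuum values. Let $\hat{\mathsf R}$ be the gauge generator including its fermionic components. Differentiating the Noether identity of $S_{\rm pol}$ shows that $K\hat{\mathsf R}$ has order at most one. Since $\mathbb H\hat{\mathsf R}=\chi^TCM+K\hat{\mathsf R}$, and $\mathbb H^{-1}$ has order at most $1-2N$,
$$
\mathbb H^{-1}\chi^TC=\hat{\mathsf R}M^{-1}+O(|k|^{-2N}).\tag{4.2}
$$
The error term does not contribute to the residues below. Under a change of $\chi$ and $C$,
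$$
\begin{aligned}
\tfrac12\,\delta\operatorname{Res}\ln\mathbb H&=\operatorname{Res}(\mathbb H^{-1}\chi^TC\,\delta\chi)+\tfrac12\operatorname{Res}(\mathbb H^{-1}\chi^T\delta C\,\chi)\\
&=\operatorname{Res}(M^{-1}\delta\chi\,\mathsf R)+\tfrac12\operatorname{Res}(C^{-1}\delta C).
\end{aligned}
$$
This cancels the variation of the other two terms in (4.1). Interpolating linearly, we may therefore evaluate (4.1) with the covariant choice
$$
\chi=\mathsf R^T,\qquad C=\alpha(\mathsf R^T\mathsf R)^{2m}.
$$

Passing to covariant spinor fluctuations and raising indices multiplies $\mathbb H$ by ultralocal matrices and adds a term of order zero. Neither operation changes the residue. We can thus take $\mathbb H$ to be a covariant differential operator.

### 4.2 Covariant form

Let $X$ be a covariant differential operator of order $2s$ whose vacuum principal symbol is positive definite. Then $X_t=tX+(1-t)\Box^s$ is elliptic near the vacuum for $0\leq t\leq1$, and
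$$
\operatorname{Res}\ln X=s\operatorname{Res}\ln\Box+\int_0^1dt\,\operatorname{Res}\big[X_t^{-1}(X-\Box^s)\big].\tag{4.3}
$$
Both terms have covariant densities. The first is proportional to the heat-kernel coefficient $a_{D/2}(\Box)$. For the second, insert a scalar test function inside the residue. The gauge variation of the result is the residue of a commutator and vanishes, so the integrand is a scalar density.

To give all blocks of $\mathbb H$ the same order, introduce $Y=\operatorname{diag}(1,\mathsf D^\dagger)$, where $\mathsf D$ is the massless, minimally coupled Dirac operator on $\psi$. Then $\mathbb HY$ has order $2N$, with a Hermitian and invertible vacuum principal symbol.

We use the standard fact that the logarithmic divergence of a massless Dirac or Weyl determinant is half that of $\mathsf D\mathsf D^\dagger$. For Weyl fields this says that the phase of the determinant, which is given by an $\eta$-invariant, has no such divergence [17]. We obtain
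$$
\boxed{\;\int d^Dx\sqrt g\,\rho=\tfrac14\operatorname{Res}\ln(\mathbb HY)^2-\tfrac14\operatorname{Res}\ln(\mathsf D\mathsf D^\dagger)-(m+1)\operatorname{Res}\ln(\mathsf R^T\mathsf R)\;}\tag{4.4}
$$
for $\Gamma_{\log}$. Each term is evaluated with (4.3), and this defines $\rho$ pointwise.

It remains to bound the derivative order of $\rho$. By the counting in case (a) of Statement 2, the part of the symbol of $\mathbb HY$ lying $i$ degrees below the leading one contains derivatives of the fields up to order $i+2$. The same holds for the other operators in (4.4). Products and inverses preserve this property, because every $x$-derivative in the composition of symbols comes with a $k$-derivative. The residue in (4.3) selects $i=D$. We have proved:

**Statement 4.** *For $\mathcal O=0$, one has $\Gamma_{\log}=\int d^Dx\sqrt g\,\rho$. The function $\rho$ is a gauge-invariant scalar that depends on derivatives of the fields up to order $D+2$.*

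The function $\rho$ is smooth near the vacuum, and only its Taylor series enters the Feynman rules. For the theories (2.1), the leading symbols involve no derivatives of the fields. In that case $\rho$ is a polynomial in curvatures, fermions and covariant derivatives, with coefficients that are smooth functions of $\varphi$ wherever $\Omega,\mathscr G,Z$ are positive.

## 5 Finite quantum gravity

### 5.1 Odd dimensions

The symbols of differential operators and of their inverses satisfy $X_j(x,-k)=(-1)^jX_j(x,k)$. For odd $D$, every angular integral in section 4 therefore vanishes. Hence $\Gamma_{\log}=0$ without a killer.

### 5.2 The killer in even dimensions

We first identify the leading symbol of the bosonic block $K_{BB}$. Consider a term in which one of the two factors $E_B$ in $S_{\rm pol}$ is not varied. Since $\mathcal D$ is symmetric, we can let $\mathcal D^{2m-1}$ act on that factor. Two derivatives then fall on the background, and the term has order at most $2N-2$. The fermionic part of $S_{\rm pol}$ has order at most $2N-1$. Therefore
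$$
\sigma(K_{BB})=\alpha\,\sigma(E')^T\sigma(\mathcal D)^{2m-1}\sigma(E').
$$

The killer term (3.7) is thus $\mathcal O\,|k|_g^{-D}\sigma(K_{BB})$. Its relative order is exactly $-D$. It contributes to the residue only linearly, and only through leading symbols.

Let $n_B$ be the number of bosonic field components. By (4.2),
$$
\operatorname{tr}\big[\sigma(\mathbb H_{BB})^{-1}\sigma(K_{BB})\big]=n_B-\operatorname{tr}\sigma(\mathsf RM^{-1}\chi)=n_B-D-\dim G\equiv\nu ,
$$
that is,
$$
\nu=\tfrac12D(D-1)+(D-1)\dim G+n_s>0 .\tag{5.1}
$$
This number is independent of the fields and of all couplings. Using
$$
\int_{|k|=1}d\Omega\,|k|_g^{-D}=\frac{2\pi^{D/2}}{\Gamma(D/2)}\sqrt g,
$$
we find the exact dependence on the killer:
$$
\Gamma_{\log}=\int d^Dx\sqrt g\,\Big[\rho+\frac{\nu}{(4\pi)^{D/2}\,\Gamma(D/2)}\,\mathcal O\Big].\tag{5.2}
$$
It vanishes for
$$
\boxed{\;\mathcal O=-\frac{(4\pi)^{D/2}\,\Gamma(D/2)}{\nu}\,\rho\;}\tag{5.3}
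$$

This choice is admissible by Statement 4. It is not circular, since $\rho$ is computed at $\mathcal O=0$. A nonzero vacuum value of $\mathcal O$ is allowed, and by Statement 1 it adds no pole to the propagator.

### 5.3 Power counting at all loops

**Statement 5.** *Let $S_{\rm loc}$ satisfy (H1) and (H2), with $D\geq3$, and let $m\geq2D+8$ be even. Take the action (2.5), with $\mathcal O=0$ for odd $D$ and with (5.3) for even $D$. Subtract the local one-loop terms proportional to $\Lambda,\dots,\Lambda^D$. Then every one-particle irreducible function has a finite limit as $\Lambda\to\infty$, at every loop order and for all Euclidean external momenta. No logarithmic counterterm and no higher-loop counterterm is required.*

*Proof.* We first separate the one-loop subdivergences, and then show that what remains converges absolutely.

**Separation of cycles.** Each simple cycle $\gamma$ of a graph, made of vertices of the classical action, is a one-loop subgraph. Its legs are all the other lines attached to its vertices, and it has a function $\theta_\gamma$ as in section 3.3.

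Two distinct cycles that share a vertex cannot both be dominant. Each contains a line that is a leg of the other, and each of these two lines would have to carry at least four times the momentum of the other. Expanding $\prod_\gamma[\theta_\gamma+(1-\theta_\gamma)]$ therefore gives
$$
1=\sum_{\mathcal C}\ \prod_{\gamma\in\mathcal C}\theta_\gamma\prod_{\gamma'\ {\rm disjoint\ from}\ \mathcal C}(1-\theta_{\gamma'}),\tag{5.4}
$$
where $\mathcal C$ runs over families of vertex-disjoint cycles. This identity separates overlapping divergences.

Insert (5.4) in each graph. The loop momentum of $\gamma\in\mathcal C$ occurs only in its own integrand and in $\theta_\gamma$. Integrating it contracts $\gamma$ to a vertex $J_\gamma$. The second product in (5.4) depends only on the contracted graph.

Now sum over graphs with the same contracted graph. By the usual factorization of symmetry factors, each contracted vertex receives the sum of all one-loop graphs with the given legs. The power counterterms remove the $a_{\gamma,i}$, and $\sum_\gamma b_\gamma=0$ by sections 5.1 and 5.2. We are left with graphs built from ordinary vertices and *marked* vertices $\sum_\gamma J_\gamma^{\rm fin}$. Every cycle without a marked vertex carries a factor $1-\theta_\gamma$.

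**A majorant.** Move a factor $\langle p\rangle^{1/2}$ from each fermion propagator to each of its two vertices. All propagators are then $\lesssim\langle k\rangle^{-2N}$. By Statements 2 and 3, and since $2N\geq8D+34$,
$$
|\mathcal V_{\rm ord}|\lesssim\langle p_1\rangle^{2N}\prod_{a\geq3}\langle p_a\rangle^{3Q+1},\qquad
|\mathcal V_{\rm marked}|\lesssim\langle p_1\rangle^{2N-D-1}\prod_{a\geq3}\langle p_a\rangle^{3Q+1}.
$$
If $k_\gamma$ is the smallest line momentum of $\gamma$, we also have
$$
1-\theta_\gamma\lesssim\min\big\{1,(\lambda/\langle k_\gamma\rangle)^{D+1}\big\}.
$$
The product of these bounds is a majorant independent of $\Lambda$.

This majorant is built from norms of line momenta by products, powers, maxima and minima. In every hierarchical limit, its growth is therefore described by exponents attached to the linear subspaces of loop-momentum space. Weinberg's theorem [16] states that such a function is integrable if, for every nonzero subspace, the exponent plus the dimension is negative.

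**Degrees of divergence.** Given a subspace, consider the lines whose momenta vary along it. They form a subgraph without bridges, and the dimension of the subspace is at most $D$ times its number of loops. Take a connected component with $L$ loops and $I$ lines, in which $j_v\geq2$ lines meet at the vertex $v$. Since $\sum_v(j_v-2)=2(L-1)$, its degree obeys
$$
\omega\leq DL-2NI+\sum_v\big[2N+(3Q+1)(j_v-2)\big]=D-(2N-D-6Q-2)(L-1).\tag{5.5}
$$

By (2.3), $2N-D-6Q-2\geq D+8$. Hence $\omega\leq-8$ for $L\geq2$.

For $L=1$, the component is a cycle whose legs do not grow. It either contains a marked vertex or carries the factor $1-\theta_\gamma$. Both lower the degree by $D+1$, so $\omega\leq-1$.

Every component has negative degree, and the majorant is integrable. The integrands converge pointwise as $\Lambda\to\infty$, so dominated convergence completes the proof. ∎

### 5.4 Dimensional regularization

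The power terms in Statement 5 belong to the cutoff. If $S_{\rm loc}$ contains neither the Levi-Civita tensor nor $\gamma_5$, one can instead use dimensional regularization, as in [10], which preserves BRST symmetry. With the usual rules of continuation to $d$ dimensions, the argument carries over as follows.

The terms $t_i$ with $i<D$ produce no pole, and $\ln\Lambda$ is replaced by $1/(D-d)$. The residue is defined by the $d$-dimensional angular average, with $d=D$ in the numerical coefficients. It is still cyclic, because the average of $\partial v^\mu/\partial k^\mu$ is proportional to $d-D$ when $v$ is homogeneous of degree $1-D$.

Section 4 then gives $\rho$ as a covariant $d$-dimensional expression, evanescent terms included, and (5.3) cancels the whole one-loop pole. The functions $\theta_\gamma$ may be smoothed without affecting (5.4). The remaining integrals converge absolutely and are regular at $d=D$. In this scheme the theory needs no counterterm at all.

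### 5.5 Examples

Consider the scalar with coupling $\xi\varphi^2R$ in $D=4$, studied in [10, appendix B]. The infinite family of counterterms found there, such as $\varphi^jR^2$, corresponds here to the Taylor expansion of the coefficient functions in $\rho$. We have $\nu=7$, and the choice $m=16$, $\mathcal O=-16\pi^2\rho/7$ cancels all of them for any $\xi$.

For the Standard Model with a Higgs–curvature coupling and zero vacuum energy, $\dim G=12$ and $n_s=4$. Hence $\nu=46$ and $\mathcal O=-8\pi^2\rho/23$.

In Horndeski theories, $\rho$ is in general not even polynomial in the derivatives of the fields. Statement 5 applies unchanged, because it uses only the bound on the derivative order of each leg.

## 6 Conclusions

Every local theory satisfying (H1) and (H2) has a weakly nonlocal completion that preserves its classical solutions and tree amplitudes and has no logarithmic ultraviolet divergence at any loop order. Minimal coupling and a finite list of counterterms, both required in [10], are unnecessary. The system of equations for the killers is replaced by the single formula (5.3), and the superficial power counting by a convergence proof that includes nonlocal vertices and overlapping subgraphs.

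The result has some limits. The degree $2m\geq4D+16$ of the asymptotic polynomial is larger than in [10], and we have not optimized it. The proof is perturbative and Euclidean, and it does not address infrared behavior or loop unitarity.

For chiral theories we have used a cutoff, which breaks the Slavnov–Taylor identities. Restoring them requires anomaly cancellation and finite local terms, which we have not constructed. Finite local one-loop terms with at most $D+2$ derivatives on each field can be absorbed in the marked vertices, so adding them does not affect Statement 5.

## A The cutoff integral

Here we prove Statement 3. The integrand of $J_\gamma$ is (3.8), multiplied by $\theta_\gamma\prod_\ell u((k+P_\ell)/\Lambda)$, where the line shifts satisfy $|P_\ell|\leq\lambda$. Fix a small constant $c>0$.

Suppose first that $\lambda\leq c\Lambda$. The term $t_{\rm rem}$ gives an integral $\lesssim\lambda^D\Pi$, which converges as $\Lambda\to\infty$. In the other terms, expand the cutoff factors in $P_\ell/\Lambda$ through order $D$.

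- A term with $r\geq1$ derivatives of $u$ is supported at $|k|\sim\Lambda$, where $\theta_\gamma=1$. Multiplied by $t_i$, it integrates to $\Lambda^{D-i-r}$ times a polynomial $\lesssim\lambda^{i+r}\Pi$. The terms with $i+r>D$, and the Taylor remainder, are $\lesssim\lambda^{D+1}\Pi/\Lambda$.
- For $r=0$ and $i<D$, the function $t_i$ is integrable at the origin. The integral without $\theta_\gamma$ is $\Lambda^{D-i}$ times a polynomial $\lesssim\lambda^i\Pi$. Restoring $\theta_\gamma$ subtracts a $\Lambda$-independent quantity $\lesssim\lambda^D\Pi$.
- For $r=0$ and $i=D$, the integral is $b_\gamma\ln(\Lambda/\lambda)$ plus a $\Lambda$-independent quantity $\lesssim\lambda^D\Pi$.

This proves (3.9), with $|a_{\gamma,i}|\lesssim\lambda^{D-i}\Pi$ and $|b_\gamma|\lesssim\lambda^D\Pi$. It also proves the existence of the limit and the bound on $J_\gamma^{\rm fin}$ in this range.

If $\lambda>c\Lambda$, then $|J_\gamma|\lesssim\Lambda^D\Pi\lesssim\lambda^D\Pi$, and each subtracted term is $\lesssim\lambda^{D+1}\Pi$. The bound on $J_\gamma^{\rm fin}$ therefore holds for all momenta.

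## References

[1] N.V. Krasnikov, *Nonlocal gauge theories*, Theor. Math. Phys. **73** (1987) 1184.

[2] Yu.V. Kuz'min, *The convergent nonlocal gravitation*, Sov. J. Nucl. Phys. **50** (1989) 1011.

[3] E.T. Tomboulis, *Superrenormalizable gauge and gravitational theories*, arXiv:hep-th/9702146.

[4] L. Modesto, *Super-renormalizable quantum gravity*, Phys. Rev. D **86** (2012) 044005.

[5] L. Modesto and L. Rachwał, *Super-renormalizable and finite gravitational theories*, Nucl. Phys. B **889** (2014) 228.

[6] L. Modesto and L. Rachwał, *Universally finite gravitational and gauge theories*, Nucl. Phys. B **900** (2015) 147.

[7] A.S. Koshelev, O. Melichev and L. Rachwał, *Cancellation of UV divergences in ghost-free infinite derivative gravity*, arXiv:2512.18006.

[8] L. Modesto, *Nonlocal spacetime-matter*, arXiv:2103.04936.

[9] L. Modesto and G. Calcagni, *Tree-level scattering amplitudes in nonlocal field theories*, JHEP **10** (2021) 169.

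[10] G. Calcagni, B.L. Giacchini, L. Modesto, T. de Paula Netto and L. Rachwał, *Renormalizability of nonlocal quantum gravity coupled to matter*, arXiv:2306.09416.

[11] L. Modesto and L. Orlando, *Ultraviolet completion of the inflationary paradigm*, arXiv:2603.01722.

[12] A.O. Barvinsky and G.A. Vilkovisky, *The generalized Schwinger–DeWitt technique in gauge theories and quantum gravity*, Phys. Rep. **119** (1985) 1.

[13] M. Asorey, J.L. López and I.L. Shapiro, *Some remarks on high derivative quantum gravity*, Int. J. Mod. Phys. A **12** (1997) 5711.

[14] M. Wodzicki, *Noncommutative residue. Chapter I. Fundamentals*, Lect. Notes Math. **1289** (1987) 320.

[15] S. Scott, *The residue determinant*, arXiv:math/0406268.

[16] S. Weinberg, *High-energy behavior in quantum field theory*, Phys. Rev. **118** (1960) 838.

[17] L. Alvarez-Gaumé, S. Della Pietra and V. Della Pietra, *The chiral determinant and the eta invariant*, Commun. Math. Phys. **109** (1987) 691.

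[18] G.W. Horndeski, *Second-order scalar-tensor field equations in a four-dimensional space*, Int. J. Theor. Phys. **10** (1974) 363.

[19] D. Lovelock, *The Einstein tensor and its generalizations*, J. Math. Phys. **12** (1971) 498.
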